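\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{lemma*}{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Kr}{\mathrm{Krom}_{=}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\Gt}{\mathit{Gt}}
\newcommand{\Hit}{\mathit{Hit}}
\newcommand{\Low}{\mathit{Low}}
\newcommand{\Cmp}{\mathit{Cmp}}
\newcommand{\Down}{\mathit{Down}}
\newcommand{\Start}{\mathit{Start}}
\newcommand{\Link}{\mathit{Link}}
\newcommand{\Step}{\mathit{Step}}
\allowdisplaybreaks

\begin{document}
\title{On the Prefix Problem for Krom Formulas with Equality}
\author{Claude}
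\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Krom formula has at most two literals in each clause. Aanderaa, B\"orger,
and Gurevich classified the quantifier prefixes for which satisfiability of
Krom formulas with equality is decidable, but left the
G\"odel--Kalm\'ar--Sch\"utte prefixes $\exists^*\forall\forall\exists^*$ open.
This paper settles that case. Already the prefix $\forall\forall\exists$
yields a conservative reduction class, even if all clauses are Horn, all
predicate symbols are binary, and equality occurs only once. In the proof, a
witness determines the fingerprint of the pairs it serves. Long clauses can
then be evaluated at the witness, separately from the universally quantified
variables.

The paper also gives a decision procedure for finite satisfiability of
$\forall\exists\forall$ Krom formulas with equality. A complete classification
follows. Satisfiability and finite satisfiability are decidable for the
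prefixes $\exists^*\forall^*$, $\exists^*\forall\exists^*$, and
$\forall\exists\forall$, and both are undecidable for every other prefix.
\end{abstract}

%=====================================================================
\section{Introduction}\label{sec:intro}

Restricting clauses to two literals can make an undecidable prefix class
decidable. Without equality this happens for $\exists^*\forall^*\exists^*$, by
a theorem of Maslov~\cite{Maslov}, and for $\forall\exists\forall$, by a
theorem of Aanderaa and Lewis~\cite{AL}. Formulas of this kind are called
\emph{Krom formulas}. Aanderaa, B\"orger, and Gurevich~\cite{ABG} studied them
in the presence of equality and solved the prefix problem with one exception,
the \emph{G\"odel--Kalm\'ar--Sch\"utte case}
$\exists^*\forall\forall\exists^*$.

Goldfarb~\cite{Goldfarb} subsequently proved that $\forall\forall\exists$
sentences with equality and an \emph{arbitrary} matrix have an undecidable
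satisfiability problem. His result carries over to Krom formulas if one may
spend unboundedly many existential quantifiers: over domains with at least two
elements, $L_1\vee L_2\vee L_3$ is equivalent to
\[
 \exists w_1w_2w_3.\;(L_1\vee w_1=w_2)\wedge(L_2\vee w_2=w_3)
 \wedge(L_3\vee w_1\neq w_3).
\]
We claim no novelty for this consequence. It costs new quantifiers for every
clause and says nothing about a fixed prefix. As far as we know, the Krom class
with the prefix $\forall\forall\exists$ has remained open. We show that it is
undecidable, which completes the classification.

The following example shows where the expressive power comes from, and why it
is difficult to use.

\begin{example}\label{ex:gate}
The Krom sentence
\[
 \forall x\forall y\exists z.\;
 \bigl(E(y,x)\to z=x\bigr)\wedge\bigl(F(y,x)\to G(y,z)\bigr)
\]
entails the three-literal clause $E(y,x)\wedge F(y,x)\to G(y,x)$. Indeed, if
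$E(b,a)$ holds, then the witness chosen for $(a,b)$ is $a$, and the second
clause reads $F(b,a)\to G(b,a)$.

Computing this conjunction uses up the witness of $(a,b)$. Under the prefix
$\forall\forall\exists$ there is no second one. An undecidability proof,
however, needs many conjunctions for the same pair, and it needs the witnesses
to build a computation as well.
\end{example}

We overcome this difficulty with an idea that has a parallel in Voigt's work on separated
variables~\cite{Voigt}. Voigt describes the dependency of an existential
variable on universal ones by finitely many \emph{fingerprints}, built from
sets of true atoms. He obtains finite models from \emph{uniform strategies},
in which the fingerprint determines the witness. We link witnesses and fingerprints in
both directions. If the witness $z$ determines the fingerprint of $(x,y)$, then
every clause can be evaluated from atoms that contain $z$ alone. The evaluation
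is thereby separated from $x$ and $y$, and it can be spread over as many
auxiliary pairs $(z,e)$ as we like, each running Example~\ref{ex:gate} once.
Conversely, witnesses that have no other task are chosen uniformly, one for
each fingerprint. This keeps the models finite.

The results are arranged as follows. Section~\ref{sec:goedel} proves that
$\forall\forall\exists$ Krom sentences with equality form a conservative
reduction class, even under strong additional restrictions
(Theorem~\ref{thm:main}). Its ingredients are a translation into Krom form
based on fingerprints (Lemma~\ref{lem:separation}) and a Horn encoding of
counter machines that follows Goldfarb's induction scheme
(Lemmas~\ref{lem:levels}--\ref{lem:finite}). Section~\ref{sec:classification}
treats finite satisfiability for the prefix $\forall\exists\forall$
(Proposition~\ref{prop:AEA}) and derives the classification
(Theorem~\ref{thm:classification}). One model construction is outlined in the
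main text and verified in full in the appendix.

%=====================================================================
\section{Notation and preliminaries}\label{sec:prelim}

All formulas are relational: they may contain equality, but no constant or
function symbols. A prenex sentence is \emph{Krom} if its matrix is a
conjunction of clauses with at most two literals each. It is \emph{Horn} if its
matrix is a conjunction of clauses with at most one positive literal each. For
a word $\Pi$ over $\{\forall,\exists\}$, the class of Krom sentences with
equality and prefix $\Pi$ is denoted by $\Kr(\Pi)$.

A \emph{conservative reduction class} is a class into which all first-order
sentences can be mapped computably so that both satisfiability and finite
satisfiability are preserved and reflected. Both problems are undecidable for
such a class. We use Gurevich's theorem on semi-conservative reductions, see
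Section~2.1 of~\cite{BGG}.

\begin{lemma}[Gurevich]\label{lem:gurevich}
Let $X$ be a recursive class of sentences. Suppose that some computable map
from first-order sentences into $X$ sends unsatisfiable sentences to
unsatisfiable ones and finitely satisfiable sentences to finitely satisfiable
ones. Then $X$ is a conservative reduction class.
\end{lemma}

Let $\varphi=\forall x\forall y\exists z.\,\psi$ with quantifier-free $\psi$,
and let $\cA$ be a structure with domain $A$. A \emph{strategy} is a map
$\sigma\colon A^2\to A$, and $\sigma(a,b)$ is the \emph{witness} of $(a,b)$. A
formula \emph{holds at $(a,b)$} if it is true in $\cA$ under
$x\mapsto a$, $y\mapsto b$, $z\mapsto\sigma(a,b)$. We write
$\cA,\sigma\models\varphi$ if $\psi$ holds at every pair. Thus $\cA$ is a model
of $\varphi$ exactly if $\cA,\sigma\models\varphi$ for some $\sigma$. The
\emph{fingerprint} of a pair is the set of atoms of $\psi$ that hold at it. The
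fingerprints in~\cite{Voigt} are nested sets; ours correspond to their lowest level.

A \emph{machine} is a deterministic two-counter machine with an initial state
$q_0$ and halting states $\mathrm{acc}$ and $\mathrm{rej}$. Both counters start
at $0$. A transition has the form $(q,X,Y)\mapsto(q',\delta_1,\delta_2)$, where
$q$ is not a halting state. Here $X,Y\in\{Z,\Pos\}$ say whether the first and
the second counter are zero or positive, and $\delta_i\in\{-1,0,1\}$ is added
to counter $i$. A counter that is zero is never decremented. Such machines
effectively simulate Turing machines~\cite{Minsky}.

%=====================================================================
\section{The Krom class with prefix $\forall\forall\exists$}\label{sec:goedel}

This section proves our main result.

\begin{theorem}\label{thm:main}
The sentences $\forall x\forall y\exists z.\,\psi$ that
\begin{enumerate}[label=(\roman*)]
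 \item are both Krom and Horn,
 \item contain only binary predicate symbols, and
 \item contain equality only in a single clause $I(x,y)\to x=y$
\end{enumerate}
form a conservative reduction class.
\end{theorem}

Restriction (iii) cannot be tightened, since $\forall\forall\exists$ sentences
without equality are decidable~\cite{BGG}. In Section~\ref{sec:separation} we
translate Horn sentences into Krom form. The translation preserves models that
have a suitable strategy. Section~\ref{sec:encoding} encodes machines by Horn
sentences, and Section~\ref{sec:models} supplies the strategies.

%---------------------------------------------------------------------
\subsection{Separating long clauses from the universal variables}
\label{sec:separation}

Throughout this subsection, let
\[
 \varphi\;=\;\forall x\forall y\exists z.\;\chi\wedge
 \bigwedge_{h=1}^{k}(\alpha_h\wedge\beta_h\to\gamma_h),
\]
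where $\chi$ is a conjunction of Horn clauses with at most two literals, and
the $\alpha_h,\beta_h,\gamma_h$ are atoms. We say that such a sentence is in
\emph{split form}.

\begin{definition}[Krom translation]\label{def:translation}
Take fresh binary predicate symbols $E_j,F_j,G_j$ for $0\le j\le k$. The
sentence $\varphi^\circ$ arises from $\varphi$ by replacing the three-literal
clauses with the following clauses, for $1\le h\le k$:
\begin{gather}
 \alpha_h\to E_h(z,z),\qquad \beta_h\to F_h(z,z),\qquad
 G_h(z,z)\to\gamma_h, \tag{T1}\label{T1}\\
 E_h(x,y)\to E_{h-1}(x,z),\quad F_h(x,y)\to F_{h-1}(x,z),\quad
 G_{h-1}(x,z)\to G_h(x,y), \tag{T2}\label{T2}\\
 E_0(y,x)\to z=x,\qquad F_0(y,x)\to G_0(y,z). \tag{T3}\label{T3}
\end{gather}
\end{definition}

The sentence $\varphi^\circ$ is Krom and Horn. The clauses \eqref{T1} hand the
premises to the witness and collect the conclusions from it. The clauses
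\eqref{T2} carry the premises of the $h$-th clause $h$ steps away, where
\eqref{T3} forms their conjunction, and they carry the result back.

Given a strategy $\sigma$, the \emph{track} of an element $a$ is the sequence
\[
 a^{(0)}:=a,\qquad a^{(j+1)}:=\sigma\bigl(a,a^{(j)}\bigr).
\]
We say that $a$ \emph{receives} an atom if this atom belongs to the fingerprint
of some pair with witness $a$.

\begin{definition}[Transparent strategies]\label{def:transparent}
A strategy $\sigma$ on $\cA$ is \emph{transparent} for $\varphi$ if every
element $a$ meets two conditions.
\begin{enumerate}[label=(\roman*)]
 \item If $a$ receives some $\alpha_h$, then all pairs with witness $a$ have
 the same fingerprint.
 \item For $1\le h,h'\le k$, we have $\sigma(a^{(h')},a)=a^{(h)}$ if and only
 if $h=h'$ and $a$ receives $\alpha_h$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:separation}~
\begin{enumerate}[label=(\roman*)]
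 \item Every model of $\varphi^\circ$ is a model of $\varphi$.
 \item If $\cA,\sigma\models\varphi$ and $\sigma$ is transparent, then $\cA$
 can be expanded to a model of $\varphi^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad (i).} Let $\cA,\sigma\models\varphi^\circ$, and let $\alpha_h$ and
$\beta_h$ hold at a pair with witness $a$. By \eqref{T1} we have $E_h(a,a)$ and
$F_h(a,a)$. Applying \eqref{T2} along the track of $a$ gives $E_0(a,a^{(h)})$
and $F_0(a,a^{(h)})$. At the pair $(a^{(h)},a)$, the clauses \eqref{T3} give
first $\sigma(a^{(h)},a)=a^{(h)}$ and then $G_0(a,a^{(h)})$. Going back along
the track with \eqref{T2}, we obtain $G_h(a,a)$. By \eqref{T1}, the atom
$\gamma_h$ holds at the original pair.

\emph{Ad (ii).} We keep $\sigma$ and interpret the new symbols as follows,
where $h$ ranges over $1,\dots,k$:
\begin{align*}
 E_j(a,b) &\iff b=a^{(h-j)}\text{ for some $h\ge j$ such that $a$ receives }\alpha_h,\\
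 F_j(a,b) &\iff b=a^{(h-j)}\text{ for some $h\ge j$ such that $a$ receives }\beta_h,\\
 G_0(a,b) &\iff b=\sigma(a^{(h)},a)\text{ for some $h$ such that $a$ receives }\beta_h,\\
 G_j(a,b) &\iff G_{j-1}\bigl(a,\sigma(a,b)\bigr)\qquad(j\ge1).
\end{align*}
The first two clauses of \eqref{T1}, all of \eqref{T2}, and the second clause
of \eqref{T3} hold by definition. The first clause of \eqref{T3} follows from
Definition~\ref{def:transparent}(ii).

For the remaining clause, consider a pair with witness $a$ and suppose
$G_h(a,a)$. Then $G_0(a,a^{(h)})$, so $a^{(h)}=\sigma(a^{(h')},a)$ for some
$h'$ such that $a$ receives $\beta_{h'}$. By
Definition~\ref{def:transparent}(ii), we have $h=h'$ and $a$ receives
$\alpha_h$. By Definition~\ref{def:transparent}(i), all pairs with witness $a$
share one fingerprint, which therefore contains $\alpha_h$ and $\beta_h$. Since
$\cA,\sigma\models\varphi$, it also contains $\gamma_h$.
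\end{proof}

%---------------------------------------------------------------------
\subsection{A Horn encoding of counter machines}\label{sec:encoding}

Lemma~\ref{lem:separation} does not yield a reduction from arbitrary
$\forall\forall\exists$ Horn sentences. Equality may force many pairs with
different fingerprints to share a witness, and in Goldfarb's method this
happens for the elements that represent numbers. We therefore need an encoding
in which the long clauses are inactive at every pair whose witness is a number.

Fix a machine $M$. In the intended models, $Z$ marks the number zero, $\Pos$
marks the positive numbers, and $S(a,b)$ says that $b$ is the predecessor of
$a$. Other elements store up to two numbers, to which they point by $P_1$ and
$P_2$. We call $S,P_1,P_2$ \emph{registers} and let $R$ range over them. The
remaining symbols are read as follows.
\begin{itemize}
 \item $Z_R(a)$ and $\Pos_R(a)$: the $R$-value of $a$ is zero or positive,
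 respectively.
 \item $\Gt_R(a,n)$: the $R$-value of $a$ is greater than $n$.
 \item $P_i^+(a,n)$: the $P_i$-value of $a$ is $n-1$.
 \item $\Delta_i^\delta(a,b)$: the $P_i$-value of $b$ is that of $a$ plus
 $\delta$.
 \item $Q_q(a)$: the element $a$ represents a configuration with state $q$.
\end{itemize}
All other symbols are auxiliary. We abbreviate
$\Delta_1^{\delta_1}(u,v)\wedge\Delta_2^{-\delta_2}(v,u)$ by
$\Step_{\delta_1,\delta_2}(u,v)$. Thus the two registers are compared through
the witnesses of two different pairs.

\begin{definition}[The sentence $\varphi_M$]\label{def:phiM}
The sentence $\varphi_M$ has the prefix $\forall x\forall y\exists z$. Its
matrix is the conjunction of the following formulas, for all registers $R$ and
$i\in\{1,2\}$. The first group provides a unique zero.
\begin{align}
 &\begin{aligned}
   &J_0(x,x),\qquad J_0(x,y)\to J_1(z,z),\qquad J_1(x,y)\to J_2(z,z),\\
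   &J_2(x,y)\to J_3(x,z),\qquad J_3(x,y)\to Z(z)
  \end{aligned} \label{f:exists}\\
 &Z(x)\wedge Z(y)\to x=y \label{f:zero}
\intertext{The second group describes the registers.}
 &S(x,y)\to \Pos(x) \label{f:pos}\\
 &R(y,x)\to\bigl(Z(x)\leftrightarrow Z_R(y)\bigr)\wedge
   \bigl(\Pos(x)\leftrightarrow \Pos_R(y)\bigr) \label{f:flags}\\
 &P_i^+(x,y)\to P_i(x,z)\wedge S(y,z) \label{f:plus}\\
 &\begin{aligned}
   &\Delta_i^{0}(x,y)\to P_i(x,z)\wedge P_i(y,z)\\
   &\Delta_i^{1}(x,y)\to P_i^+(x,z)\wedge P_i(y,z)\\
   &\Delta_i^{-1}(x,y)\to P_i(x,z)\wedge P_i^+(y,z)
  \end{aligned} \label{f:delta}
\intertext{The third group lets $x$ select a number and relate it to $y$.}
 &R(y,z)\to \Hit_R(x,y),\qquad \Gt_R(y,z)\to \Low_R(x,y) \label{f:hit}\\
 &\begin{aligned}
   &\Cmp(x,y)\to P_2(x,z),\qquad \Link_R(x,y)\to P_1^+(x,z),\\
   &\Down_R(x,y)\to P_2(x,z)\wedge \Gt_R(y,z)
  \end{aligned} \label{f:select}
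\intertext{The fourth group makes numbers and register values unique.}
 &\Pos(x)\wedge \Pos(y)\to P_2^+(z,x)\wedge \Cmp(z,y)\wedge
   \bigl(\Hit_S(z,y)\to x=y\bigr) \label{f:cmp}\\
 &\Pos(x)\wedge\bigl(R(y,x)\vee \Gt_R(y,x)\bigr)\to
   P_2^+(z,x)\wedge \Down_R(z,y) \label{f:down}\\
 &\Pos(x)\wedge R(y,x)\to \Start_R(z,y) \label{f:start}\\
 &\Start_R(y,x)\to \Delta_2^0(z,y)\wedge Z_{P_1}(z)\wedge \Link_R(z,x)
   \label{f:first}\\
 &\Link_R(y,x)\wedge \Low_R(y,x)\to \Step_{1,-1}(y,z)\wedge \Link_R(z,x)
   \label{f:next}\\
 &\Link_R(y,x)\wedge \Hit_R(y,x)\to Z_{P_2}(y) \label{f:last}
\intertext{The last group describes $M$, with one formula \eqref{f:trans} for
each transition $(q,X,Y)\mapsto(q',\delta_1,\delta_2)$.}
 &Z(x)\wedge Z(y)\to Q_{q_0}(z)\wedge P_1(z,x)\wedge P_2(z,x) \label{f:init}\\
 &Z(x)\wedge Q_q(y)\wedge X_{P_1}(y)\wedge Y_{P_2}(y)\to
   Q_{q'}(z)\wedge \Step_{\delta_1,\delta_2}(y,z) \label{f:trans}\\
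 &\neg Q_{\mathrm{rej}}(x) \label{f:rej}
\end{align}
\end{definition}

Each of these formulas is a conjunction of Horn clauses after distributing the
connectives.

Suppose $\cA,\sigma\models\varphi_M$. Write $R[a]$ for $\{b\mid R(a,b)\}$, and
put
\[
 N_0:=\{a\mid Z(a)\},\qquad
 N_{\ell+1}:=\{a\mid S[a]\cap N_\ell\neq\emptyset\}.
\]
By \eqref{f:pos}, all elements of $N_{\ell+1}$ satisfy $\Pos$. The simultaneous
induction in the next lemma, and its use of a chain of elements that store two
numbers, go back to Goldfarb~\cite{Goldfarb}.

\begin{lemma}\label{lem:levels}
The following hold for every $\ell\ge0$.
\begin{enumerate}[label=(\roman*)]
 \item $N_\ell$ has at most one element.
 \item For every register $R$ and element $a$, if
 $R[a]\cap N_\ell\ne\emptyset$, then $R[a]\subseteq N_\ell$.
 \item If $P_i^+(a,n)$, then $P_i[a]\subseteq N_\ell$ is equivalent to
 $n\in N_{\ell+1}$.
 \item If $\Delta_i^\delta(a,b)$ and $j,j+\delta\in\{0,\dots,\ell\}$, then
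 $P_i[a]\subseteq N_j$ is equivalent to $P_i[b]\subseteq N_{j+\delta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first derive (iii) and (iv) at level $\ell$ from (ii) at all levels up to
$\ell$.

For (iii), let $n':=\sigma(a,n)$. By \eqref{f:plus}, we have
$n'\in P_i[a]\cap S[n]$. By (ii), both statements in (iii) are equivalent to
$n'\in N_\ell$.

For (iv), let $w:=\sigma(a,b)$ and use \eqref{f:delta}. If $\delta=0$, then
$w\in P_i[a]\cap P_i[b]$, and both statements are equivalent to $w\in N_j$. If
$\delta=1$, then $P_i^+(a,w)$ and $w\in P_i[b]$. By (iii) at level $j$ and (ii)
at level $j+1$, both statements are equivalent to $w\in N_{j+1}$. The case
$\delta=-1$ is symmetric.

We now prove (i) and (ii) by induction. At level $0$ they follow from
\eqref{f:zero} and \eqref{f:flags}. Note also that, by \eqref{f:flags},
\begin{equation*}
 Z_R(a)\text{ implies }R[a]\subseteq N_0. \tag{$*$}\label{star}
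\end{equation*}
Assume (i)--(iv) at all levels up to $\ell$.

\medskip\noindent
\underline{Claim I:} $N_{\ell+1}$ has at most one element.

\smallskip\noindent
\underline{Proof:} Let $a,b\in N_{\ell+1}$ and $d:=\sigma(a,b)$. By
\eqref{f:cmp}, we have $P_2^+(d,a)$ and $\Cmp(d,b)$. Hence
$P_2[d]\subseteq N_\ell$ by (iii), and $\sigma(d,b)\in N_\ell$ by
\eqref{f:select}. The only element of $N_\ell$ lies in $S[b]$. So \eqref{f:hit}
gives $\Hit_S(d,b)$, and \eqref{f:cmp} gives $a=b$. \hfill$\Diamond$

\medskip
For (ii) at level $\ell+1$, suppose that $R[a]$ meets $N_{\ell+1}$. Then each
$N_j$ with $j\le\ell+1$ has exactly one element $n_j$, and $R(a,n_{\ell+1})$
holds.

\medskip\noindent
\underline{Claim II:} $\Gt_R(a,n_j)$ holds for all $j\le\ell$.

\smallskip\noindent
\underline{Proof:} We proceed from $j=\ell$ downwards. Since $R(a,n_{j+1})$ or
$\Gt_R(a,n_{j+1})$ holds, \eqref{f:down} applies at $(n_{j+1},a)$. The witness
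$d$ of this pair satisfies $P_2^+(d,n_{j+1})$ and $\Down_R(d,a)$. By (iii) and
\eqref{f:select}, we get $\sigma(d,a)=n_j$ and $\Gt_R(a,n_j)$.
\hfill$\Diamond$

\medskip
Let $b\in R[a]$ be arbitrary. Two applications of \eqref{f:flags} lead from
$\Pos(n_{\ell+1})$ to $\Pos_R(a)$ and then to $\Pos(b)$. Put
\[
 d:=\sigma(b,a),\qquad c_0:=\sigma(a,d),\qquad c_{j+1}:=\sigma(a,c_j).
\]
By \eqref{f:down} and \eqref{f:start}, we have $P_2^+(d,b)$ and
$\Start_R(d,a)$. By \eqref{f:first} and \eqref{star}, we have
$\Delta_2^0(c_0,d)$, $\Link_R(c_0,a)$, and $P_1[c_0]\subseteq N_0$.

Suppose that $j\le\ell$, $\Link_R(c_j,a)$, and $P_1[c_j]\subseteq N_j$. Then
$\sigma(c_j,a)=n_{j+1}$ by \eqref{f:select} and (iii). If $j<\ell$, Claim~II
and \eqref{f:hit} give $\Low_R(c_j,a)$. Hence \eqref{f:next} yields
$\Step_{1,-1}(c_j,c_{j+1})$ and $\Link_R(c_{j+1},a)$, and (iv) yields
$P_1[c_{j+1}]\subseteq N_{j+1}$. In this way we reach $j=\ell$, where
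\eqref{f:hit} gives $\Hit_R(c_\ell,a)$.

By \eqref{f:last} and \eqref{star}, we now have $P_2[c_\ell]\subseteq N_0$.
Going back through the chain with (iv), we obtain
$P_2[c_j]\subseteq N_{\ell-j}$ for all $j\le\ell$, and then
$P_2[d]\subseteq N_\ell$. Since $P_2^+(d,b)$ holds, (iii) gives
$b\in N_{\ell+1}$.
\end{proof}

\begin{lemma}\label{lem:reject}
If $M$ reaches $\mathrm{rej}$, then $\varphi_M$ is unsatisfiable.
\end{lemma}
\begin{proof}
Suppose $\cA,\sigma\models\varphi_M$. By \eqref{f:exists}, there is an element
$n_0\in N_0$. Say that $r$ \emph{represents} the configuration $(q,m_1,m_2)$ if
$Q_q(r)$ and $\emptyset\ne P_i[r]\subseteq N_{m_i}$ for $i=1,2$. By
\eqref{f:init} and Lemma~\ref{lem:levels}(ii), the element $\sigma(n_0,n_0)$
represents the initial configuration.

Let $r$ represent a configuration $(q,m_1,m_2)$ that has a successor. By
\eqref{f:flags}, we have $Z_{P_i}(r)$ if $m_i=0$ and $\Pos_{P_i}(r)$ if
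$m_i>0$. So the premises of \eqref{f:trans} for the applicable transition hold
at $(n_0,r)$. Let $r':=\sigma(n_0,r)$. The sets $P_i[r']$ are nonempty by
\eqref{f:plus} and \eqref{f:delta}. By Lemma~\ref{lem:levels}(iv), the element
$r'$ represents the successor configuration. Hence every configuration of the
run is represented, which contradicts \eqref{f:rej}.
\end{proof}

%---------------------------------------------------------------------
\subsection{Finite models with transparent strategies}\label{sec:models}

We bring $\varphi_M$ into split form. Every clause of $\varphi_M$ with more
than two literals can be written as
$\eta_0\wedge\eta_1\wedge\dots\wedge\eta_r\to\gamma$, where $\eta_0$ is the
leftmost atom of the formula in Definition~\ref{def:phiM} from which the clause
stems. We call $\eta_0$ the \emph{guard}. By inspection, every guard is one of
\[
 Z(x),\qquad \Pos(x),\qquad R(y,x),\qquad \Link_R(y,x).
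\]
Using fresh binary symbols $T_1,\dots,T_r$ for each such clause, we replace it
with
\[
 \eta_0\wedge\eta_1\to T_1(x,y),\qquad
 T_{j-1}(x,y)\wedge\eta_j\to T_j(x,y)\quad(1<j\le r),\qquad
 T_r(x,y)\to\gamma.
\]
The result $\varphi'_M$ is in split form, with the first premises as the atoms
$\alpha_h$. It entails $\varphi_M$.

\begin{lemma}\label{lem:finite}
If $M$ reaches $\mathrm{acc}$, then there are a finite structure $\cA$ and a
transparent strategy $\sigma$ such that $\cA,\sigma\models\varphi'_M$.
\end{lemma}
\begin{proof}[Proof sketch]
The domain consists of the numbers up to the largest counter value, of
\emph{cells}, and of $k+1$ auxiliary elements that provide the tracks of the
cells. There is a cell for each configuration and for each of the elements $d$
and $c_j$ needed in the proof of Lemma~\ref{lem:levels}. The latter cells need
further cells in turn, but the stored values decrease, so the process stops.
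Each of these cells is the witness of just one pair. Any other pair at which a
guard holds gets a spare cell, chosen by its fingerprint. The appendix contains
the complete proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a first-order sentence $\theta$, construct a machine $M$ that searches in
parallel for a refutation and for a finite model of $\theta$. It enters
$\mathrm{rej}$ on finding the former and $\mathrm{acc}$ on finding the latter.
The sentence $(\varphi'_M)^\circ$ is Krom and Horn and has the prefix
$\forall\forall\exists$. If $\theta$ is unsatisfiable, then so is
$(\varphi'_M)^\circ$, by Lemmas~\ref{lem:reject} and~\ref{lem:separation}(i).
If $\theta$ has a finite model, then so has $(\varphi'_M)^\circ$, by
Lemmas~\ref{lem:finite} and~\ref{lem:separation}(ii).

Finally, replace each unary atom $U(v)$ with $U'(v,v)$ and each equation $u=v$
with $I(u,v)$, using fresh binary symbols, and add the clause
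$I(x,y)\to x=y$. Equations occur only positively in $(\varphi'_M)^\circ$, so
the new sentence is satisfiable over the same domains. Lemma~\ref{lem:gurevich}
completes the proof.
\end{proof}

%=====================================================================
\section{The classification of Krom prefix classes}\label{sec:classification}

Theorem~\ref{thm:main} closes the gap in the classification for satisfiability.
To cover finite satisfiability as well, we must look at the prefix
$\forall\exists\forall$, which lacks the finite model property. We are not
aware of a published decision procedure for this case, so we give one. It uses
the following result of Derakhshan and Macintyre, in which $\bZ_N$ denotes the
ring of integers modulo $N$.

\begin{theorem}[\cite{DM}]\label{thm:DM}
It is decidable whether a given first-order sentence in the language of rings
is true in $\bZ_N$ for all $N>1$.
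\end{theorem}

\begin{proposition}\label{prop:AEA}
Finite satisfiability is decidable for $\Kr(\forall\exists\forall)$.
\end{proposition}
\begin{proof}
Let $\varphi=\forall x\exists u\forall y.\,\psi(x,u,y)$. In a finite model, a
Skolem function for $u$ has a cycle, and the restriction to this cycle is again
a model. Call $N$ \emph{good} if the predicate symbols can be interpreted over
$\bZ_N$ so that $\psi(a,a+1,b)$ holds for all $a,b$. Then $\varphi$ has a
finite model if and only if some $N$ is good. We test $N\le4$ directly. By
Theorem~\ref{thm:DM}, it suffices to compute a sentence that, for every
$N\ge5$, is true in the ring $\bZ_N$ exactly if $N$ is good. Below,
\emph{definable} means definable in $\bZ_N$ by a computable formula that does
not depend on $N\ge5$.

Consider the graph whose nodes are the triples $(L,a,b)$, where $a,b\in\bZ_N$
and $L$ is a literal whose atom occurs in $\psi$. Such a node denotes the
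ground literal $L(a,a+1,b)$. For a node $\nu$, let $\bar\nu$ be the node with
the complementary literal and the same $a,b$. Every clause $L\vee L'$
contributes edges from $(\bar L,a,b)$ to $(L',a,b)$ and from $(\bar L',a,b)$ to
$(L,a,b)$, where a unit clause is read as $L\vee L$. In addition, nodes that
denote the same ground literal are joined in both directions. A node is
\emph{forced} if it denotes an equation or a negated equation that is true in
$\bZ_N$.

Write $\leadsto$ for reachability. By the usual criterion for propositional
Krom formulas~\cite{Krom}, the number $N$ is good if and only if
\begin{itemize}
 \item no node $\nu$ satisfies $\nu\leadsto\bar\nu\leadsto\nu$, and
 \item no forced nodes $\nu,\mu$ satisfy $\nu\leadsto\bar\mu$.
\end{itemize}
It remains to show that $\leadsto$ is definable.

There are finitely many types of edges from $(L,a,b)$ to $(L',a',b')$. Each
type is given by a system of equations $v'=v+c$ with $v\in\{a,b\}$,
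$v'\in\{a',b'\}$, and $|c|\le1$. A simple cycle of such equations has length at
most four. So, for $N\ge5$, a system is solvable in $\bZ_N$ exactly if it is
solvable in $\bZ$. We discard the unsolvable ones. Two cases remain.

\emph{The equations form two connected blocks.} Then the edge translates
$(a,b)$ by a fixed vector and possibly exchanges the coordinates. Consider
paths that use only such edges, and record the parity of the number of
exchanges together with the literal. These paths are the runs of a finite
automaton whose transitions are labeled by vectors in $\bZ^2$. By Parikh's
theorem~\cite{Parikh}, the total translations between two given states form a
computable finite union of sets
$\vec v_0+\mathbb{N}\vec v_1+\dots+\mathbb{N}\vec v_r$. Modulo $N$, such a set
becomes $\vec v_0+\bZ_N\vec v_1+\dots+\bZ_N\vec v_r$. Hence reachability along
these edges is definable.

\emph{The equations form at most one block.} Then the system is equivalent to
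$\exists w.\,\lambda(a,b,w)\wedge\rho(w,a',b')$, where $\lambda$ and $\rho$
state that each variable of the block equals $w$ plus a fixed constant. For
each such type $e$, add nodes $(e,w)$ with $w\in\bZ_N$, called \emph{hubs}, and
route the edges through them according to $\lambda$ and $\rho$.

All edges are invariant under adding one element to all coordinates. So there
are sets $X_{e,e'}\subseteq\bZ_N$ such that $(e,w)$ reaches $(e',w')$ without
an intermediate hub exactly if $w'-w\in X_{e,e'}$. These sets are definable by
the first case. Kleene's algorithm now expresses reachability between hubs from
the $X_{e,e'}$ by means of unions, sums of sets, and generated additive
submonoids. The first two operations preserve definability. So does the third,
because the submonoid generated by $X\subseteq\bZ_N$ is the ideal generated by
$X$, and every ideal of $\bZ_N$ is principal. It thus consists of those $w$
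that are divisible by every common divisor of the elements of $X$. Splitting an
arbitrary path at its first and last hub shows that $\leadsto$ is definable.
\end{proof}

\begin{theorem}\label{thm:classification}
If $\Pi$ belongs to $\exists^*\forall^*$ or $\exists^*\forall\exists^*$, or if
$\Pi=\forall\exists\forall$, then satisfiability and finite satisfiability are
decidable for $\Kr(\Pi)$. For every other prefix $\Pi$, the class $\Kr(\Pi)$ is
a conservative reduction class.
\end{theorem}
\begin{proof}
The classes $\exists^*\forall^*$ and $\exists^*\forall\exists^*$ with equality
are decidable and have the finite model property, even for arbitrary
matrices~\cite{BGG}. For $\Kr(\forall\exists\forall)$, satisfiability is
decidable by~\cite{ABG} and finite satisfiability by
Proposition~\ref{prop:AEA}.

Let $\Pi$ be any other prefix. Since vacuous quantifiers can be added, it
suffices to find a subsequence of $\Pi$ that gives a conservative reduction
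class. If $\Pi$ contains $\forall\forall\exists$, then Theorem~\ref{thm:main}
applies. Otherwise, at most one universal quantifier precedes the last
existential one. Then $\Pi=\exists^a\forall\exists^b\forall^c$ with $b,c\ge1$
and $(a,b,c)\ne(0,1,1)$. So $\Pi$ contains $\exists\forall\exists\forall$,
$\forall\exists\exists\forall$, or $\forall\exists\forall\forall$. Each of
these three prefixes gives a conservative reduction class of Krom sentences,
even without equality~\cite{Aanderaa,AL,ABL}.
\end{proof}

%=====================================================================
\section{Related and future work}\label{sec:related}

The closest earlier results are the partial classification by Aanderaa,
B\"orger, and Gurevich~\cite{ABG} and Goldfarb's theorem~\cite{Goldfarb}; the
monograph~\cite{BGG} gives an account of the area. Theorem~\ref{thm:main}
strengthens Goldfarb's undecidability result from arbitrary matrices to Horn
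clauses with at most two literals. The method of making numbers unique in
Lemma~\ref{lem:levels} is his. Fingerprints, and the choice of witnesses
according to them, also appear in Voigt~\cite{Voigt}, whose term we adopt and who uses them to prove
decidability. What we add is the translation of Section~\ref{sec:separation}
and an encoding whose finite models have transparent strategies.

Goldfarb, Gurevich, and Shelah~\cite{GGS} identified a decidable subclass of
the $\forall\forall\exists$ sentences with equality. By Theorem~\ref{thm:main},
the Krom and Horn restrictions do not produce another one, even when combined.
Recent work on Maslov's class $\overline{\mathrm{K}}$, which contains the
equality-free G\"odel class, concerns its complexity~\cite{FKM} and its
extension by an equivalence relation~\cite{Fiuk}.

Our reduction uses unboundedly many binary predicate symbols. We do not know
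whether a fixed number of them suffices when unary symbols are freely
available. We have also not determined the complexity of the problem in
Proposition~\ref{prop:AEA}.

%=====================================================================
\begin{thebibliography}{99}

\bibitem{Aanderaa} S.\,O. Aanderaa.
On the decision problem for formulas in which all disjunctions are binary.
In \emph{Proceedings of the Second Scandinavian Logic Symposium}, pages 1--18.
North-Holland, 1971.

\bibitem{ABG} S.\,O. Aanderaa, E. B\"orger, and Y. Gurevich.
Prefix classes of Krom formulae with identity.
\emph{Archiv f\"ur mathematische Logik und Grundlagenforschung}, 22:43--49, 1982.

\bibitem{ABL} S.\,O. Aanderaa, E. B\"orger, and H.\,R. Lewis.
Conservative reduction classes of Krom formulas.
\emph{Journal of Symbolic Logic}, 47:110--130, 1982.

\bibitem{AL} S.\,O. Aanderaa and H.\,R. Lewis.
Prefix classes of Krom formulas.
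\emph{Journal of Symbolic Logic}, 38:628--642, 1973.

\bibitem{BGG} E. B\"orger, E. Gr\"adel, and Y. Gurevich.
\emph{The Classical Decision Problem}. Springer, 1997.

\bibitem{DM} J. Derakhshan and A. Macintyre.
Decidability of the class of all the rings $\bZ/m\bZ$: a problem of Ax.
\emph{Forum of Mathematics, Sigma}, 11, 2023.

\bibitem{Fiuk} O. Fiuk.
Maslov's class K with equivalence. arXiv:2610.06493, 2026.

\bibitem{FKM} O. Fiuk, E. Kiero\'nski, and V. Michielini.
On the complexity of Maslov's class $\overline{\mathrm{K}}$.
arXiv:2407.13339, 2024.

\bibitem{Goldfarb} W.\,D. Goldfarb.
The unsolvability of the G\"odel class with identity.
\emph{Journal of Symbolic Logic}, 49:1237--1252, 1984.

\bibitem{GGS} W.\,D. Goldfarb, Y. Gurevich, and S. Shelah.
A decidable subclass of the minimal G\"odel class with identity.
\emph{Journal of Symbolic Logic}, 49:1253--1261, 1984.

\bibitem{Krom} M.\,R. Krom.
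The decision problem for a class of first-order formulas in which all
disjunctions are binary.
\emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik},
13:15--20, 1967.

\bibitem{Maslov} S.\,Yu. Maslov.
An inverse method of establishing deducibilities in the classical predicate
calculus. \emph{Soviet Mathematics Doklady}, 5:1420--1424, 1964.

\bibitem{Minsky} M.\,L. Minsky.
\emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Parikh} R.\,J. Parikh.
On context-free languages. \emph{Journal of the ACM}, 13:570--581, 1966.

\bibitem{Voigt} M. Voigt.
On generalizing decidable standard prefix classes of first-order logic.
arXiv:1706.03949, 2017.

\end{thebibliography}

%=====================================================================
\appendix
\section{Appendix}

\subsection*{Proof of Lemma~\ref{lem:finite}}

\begin{lemma*}
If $M$ reaches $\mathrm{acc}$, then there are a finite structure $\cA$ and a
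transparent strategy $\sigma$ such that $\cA,\sigma\models\varphi'_M$.
\end{lemma*}
\begin{proof}
Let the run of $M$ have $p$ steps, and let $m$ bound its counter values. Let
$k$ be the number of three-literal clauses in $\varphi'_M$. Clearly $k\ge2$.

\paragraph{The domain.}
An element $a$ may have a \emph{value} $v_R(a)\in\{0,\dots,m\}$ for a register
$R$. Values not specified below are undefined, and a condition that mentions an
undefined value is false. The domain consists of the following elements.
\begin{itemize}
 \item The \emph{numbers} $0,\dots,m$, with $v_S(n):=n-1$ for $n>0$.
 \item The \emph{auxiliary elements} $e_0,\dots,e_k$, with indices taken modulo
 $k+1$.
 \item Cells $r_0,\dots,r_p$, where $v_{P_i}(r_t)$ is the value of counter $i$
 after $t$ steps.
 \item A \emph{spare} cell $s_\tau$ for every set $\tau$ of atoms of
 $\varphi_M$.
 \item A cell $d(n,a)$ for every number $n>0$ and every element $a$ such that
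 $a$ is a positive number or $n\le v_R(a)$ for some $R$. Its $P_2$-value is
 $n-1$.
 \item Cells $c(n,a,j)$, $0\le j<n$, for every number $n>0$ and every element
 $a$ such that $n=v_R(a)$ for some $R$. The $P_1$-value is $j$ and the
 $P_2$-value is $n-1-j$.
\end{itemize}
The last two items are applied recursively. We call $a$ the \emph{owner} of
$d(n,a)$ and $c(n,a,j)$. Every element owns finitely many cells. If the owner
is itself a cell, all values of the cells it owns are smaller than its own
largest value. Hence the domain is finite.

\paragraph{The predicates.}
Let $Z$ hold of $0$ and $\Pos$ of $1,\dots,m$. Let $Q_q$ hold of $r_t$ if $q$
is the state after $t$ steps. For elements $a$ and numbers $n$, put
\begin{align*}
 R(a,n)&\iff v_R(a)=n, & \Gt_R(a,n)&\iff v_R(a)>n,\\
 Z_R(a)&\iff v_R(a)=0, & \Pos_R(a)&\iff v_R(a)>0,\\
 P_i^+(a,n)&\iff v_{P_i}(a)=n-1.
\end{align*}
The following atoms are true whenever the cells in them exist:
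\begin{itemize}
 \item $\Cmp(d(n,a),a)$;
 \item $\Down_R(d(n,a),a)$, if $n\le v_R(a)$;
 \item $\Start_R(d(n,a),a)$ and $\Link_R(c(n,a,j),a)$, if $n=v_R(a)$;
 \item $\Delta_2^0(c(n,a,0),d(n,a))$ and the two atoms of
 $\Step_{1,-1}(c(n,a,j),c(n,a,j+1))$;
 \item the two atoms of $\Step_{\delta_1,\delta_2}(r_t,r_{t+1})$, where
 $\delta_1,\delta_2$ are the counter changes in that step.
\end{itemize}
Let $J_0(a,a)$ hold for all $a$, let $J_1(a,a)$ hold for all $a$ that are not
numbers, and let $J_2(e_j,e_j)$ and $J_3(e_j,e_{j+1})$ hold for all $j$. No
other atoms with these predicate symbols are true. The symbols $\Hit_R$,
$\Low_R$, and $T_j$ are interpreted below.

\paragraph{The strategy.}
In the following table, $u$ and $u'$ range over cells. An entry applies only if
all elements named in it exist.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
 & pair & witness\\ \hline
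 A1 & $(0,0)$; \ $(0,r_t)$ & $r_0$; \ $r_{t+1}$\\
 A2 & $(n,a)$ & $d(n,a)$\\
 A3 & $(a,d(n,a))$; \ $(a,c(n,a,j))$ & $c(n,a,0)$; \ $c(n,a,j+1)$\\
 A4 & $(a,c(n,a,n-1))$ & a spare cell\\
 A5 & any other pair that begins with a number & a spare cell\\ \hline
 B1 & $(u,n)$ with $P_1^+(u,n)$ or $P_2^+(u,n)$ & $n-1$\\
 B2 & $(d(n,a),a)$; \ $(c(n,a,j),a)$ & $n-1$; \ $j+1$\\
 B3 & $(u,u')$ with $\Delta_i^\delta(u,u')$
    & $\max\{v_{P_i}(u),v_{P_i}(u')\}$\\ \hline
 C1 & $(u,u)$; \ $(u,e_h)$ with $1\le h<k$ & $e_1$; \ $e_{h+1}$\\
 C2 & $(e_h,u)$ with $1\le h\le k$ & $e_h$ or $e_0$\\
 C3 & $(e_j,e_j)$; \ $(e_{j+1},e_j)$ & $e_{j+1}$; \ $e_j$\\ \hline
 D  & any remaining pair & $0$
\end{tabular}
\end{center}

\noindent
\underline{Claim I:} The rows do not conflict.

\smallskip\noindent
\underline{Proof:} Ownership is acyclic, and $0$ owns nothing. An ordered pair
satisfies at most one predicate $\Delta_i^\delta$, and no such predicate joins
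a cell to itself or to its owner. This leaves two possible overlaps, in both of
which the owner $a$ is a number.

First, A2 might overlap with A3 or A4. If A3 or A4 applies and $a$ is a number,
then $n=v_S(a)=a-1$. The second component $u$ of the pair then has only values
below $a$. So $d(a,u)$ does not exist, and A2 does not apply.

Second, B1 might overlap with B2. For $(d(n,a),a)$ this requires $a=n$, and
both rows give $n-1$. For $(c(n,a,j),a)$ we have $a=n+1$, while the values of
the cell are at most $n-1$. So B1 does not apply. \hfill$\Diamond$

\medskip
We complete the definitions in four steps. First, put
\[
 \Hit_R(a,b)\iff R\bigl(b,\sigma(a,b)\bigr),\qquad
 \Low_R(a,b)\iff \Gt_R\bigl(b,\sigma(a,b)\bigr).
\]
Both right-hand sides are false unless $\sigma(a,b)$ is a number. So they do
not depend on the choices left open in A4, A5, and C2.

Second, consider a pair $(a,b)$ in A4 or A5, and assign any spare cell to $z$.
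Every atom of $\varphi_M$ that contains $z$ is then false, with two exceptions:
$J_1(z,z)$ is true, and $\Hit_S(z,y)$ is true exactly if $b$ is the number $1$,
by row D. Hence the set $\tau$ of true atoms of $\varphi_M$ does not depend on
the spare cell. We put $\sigma(a,b):=s_\tau$.

Third, consider the symbols $T_j$ introduced for a clause
$\eta_0\wedge\dots\wedge\eta_r\to\gamma$. Let $T_j(a,b)$ be true exactly if
$\eta_0\wedge\dots\wedge\eta_j$ holds at $(a,b)$. A guard can hold only at a
pair that begins with a number or has the form $(a,c(n,a,j))$. All these pairs
lie in A1--A5. So the $T_j$ do not depend on C2, and
\begin{equation*}
 \text{every pair at which some $\alpha_h$ holds has a cell as its witness.}
 \tag{$\dagger$}\label{dagger}
\end{equation*}

Fourth, in C2 put $\sigma(e_h,u):=e_h$ if $u$ receives $\alpha_h$, and
$\sigma(e_h,u):=e_0$ otherwise. This refers only to the pairs in A1--A5, which
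have already been dealt with.

\medskip\noindent
\underline{Claim II:} $\cA,\sigma\models\varphi'_M$.

\smallskip\noindent
\underline{Proof:} By the definition of the $T_j$, it suffices to check the
formulas of $\varphi_M$.
\begin{itemize}
 \item Formula \eqref{f:exists}. The witness of $(a,a)$ is a cell if $a$ is a
 number, and is auxiliary otherwise. Moreover, $\sigma(e_j,e_j)=e_{j+1}$. Since
 $k\ge2$, the pair $(e_j,e_{j+1})$ lies in row D and has the witness $0$.
 \item Formulas \eqref{f:zero}, \eqref{f:pos}, \eqref{f:flags}, and
 \eqref{f:hit} hold by the definition of the predicates.
 \item Formulas \eqref{f:plus}, \eqref{f:delta}, and \eqref{f:select} hold by
 B1, B3, and B2, respectively. For $\Down_R$, note that $n\le v_R(a)$ implies
 $\Gt_R(a,n-1)$.
 \item Formula \eqref{f:cmp}. A pair $(n,a)$ of positive numbers has the
 witness $d(n,a)$, which satisfies the first two conjuncts. By B2, the atom
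 $\Hit_S(d(n,a),a)$ is equivalent to $S(a,n-1)$, that is, to $a=n$.
 \item Formulas \eqref{f:down} and \eqref{f:start}. Their premises hold at
 $(n,a)$ exactly if $0<n\le v_R(a)$ and $0<n=v_R(a)$, respectively. The witness
 $d(n,a)$ satisfies their conclusions.
 \item Formula \eqref{f:first} holds by A3.
 \item Formulas \eqref{f:next} and \eqref{f:last}. Suppose
 $\Link_R(c(n,a,j),a)$, so that $n=v_R(a)$. By B2, the atom
 $\Low_R(c(n,a,j),a)$ means $j+1<n$, and then A3 supplies the next cell. The
 atom $\Hit_R(c(n,a,j),a)$ means $j+1=n$, and then the $P_2$-value of the cell
 is $0$.
 \item Formulas \eqref{f:init} and \eqref{f:trans} hold by A1, because at
 $(0,r_t)$ the premises of \eqref{f:trans} hold only for the transition that
 $M$ takes. Formula \eqref{f:rej} holds because $M$ never enters
 $\mathrm{rej}$. \hfill$\Diamond$
\end{itemize}

\noindent
\underline{Claim III:} $\sigma$ is transparent.

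\smallskip\noindent
\underline{Proof:} By \eqref{dagger}, only cells receive an atom $\alpha_h$. A
cell that is not spare is the witness of exactly one pair. All pairs with
witness $s_\tau$ have the fingerprint $\tau$ with respect to $\varphi_M$, and
$\tau$ determines the truth of the atoms $T_j(x,y)$. This proves
Definition~\ref{def:transparent}(i). For~(ii), let $1\le h,h'\le k$.
\begin{itemize}
 \item If $a$ is a cell, then $a^{(h)}=e_h$ by C1. The condition holds by the
 choice made in C2.
 \item If $a$ is a number, then $a^{(h)}$ and $a^{(h')}$ are cells. The pair
 $(a^{(h')},a)$ lies in B1, B2, or D. Its witness is a number and so differs
 from $a^{(h)}$.
 \item If $a=e_j$, then $a^{(1)}=e_{j+1}$ and $a^{(h)}=0$ for $h>1$. The
 witness of $(a^{(h')},a)$ is $e_j$ or a spare cell. Again it differs from
 $a^{(h)}$.
\end{itemize}
In the last two cases $a$ receives no $\alpha_h$, so both sides of the required
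equivalence are false. \hfill$\Diamond$

\medskip
Claims II and III prove the lemma.
\end{proof}

\end{document}
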